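\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand\defin[1]{\textbf{\emph{#1}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\FF{\mathbf{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cT{\mathcal{T}}

\begin{document}

\title{On the quasi-isometric rigidity of free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the class of virtually free-by-cyclic groups is not closed under quasi-isometry. Gersten's group $\FF_3\rtimes\Z$ is quasi-isometric to an explicit non-Hopfian group, and there is a second counterexample which is residually finite. In the other direction, the vanishing of the top-dimensional $\ell^2$-Betti number passes to coarsely embedded groups. Rigidity therefore holds, even under coarse embeddings, for virtually RFRS groups of finite virtual cohomological dimension.
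\end{abstract}

\noindent\textbf{Keywords:} free-by-cyclic groups, quasi-isometric rigidity, tubular groups, coarse embeddings, $\ell^2$-Betti numbers.

\noindent\textbf{MSC:} 20F65, 20E06, 20E26, 20J05.

\section{Presentation of the results}

A class of finitely generated groups is quasi-isometrically rigid if it contains every finitely generated group quasi-isometric to one of its members. Virtually free groups, virtually nilpotent groups and virtual surface groups are the classical examples.

A group is \defin{free-by-cyclic} if it has a homomorphism to $\Z$ whose kernel is free, of finite or infinite rank. The main examples are the mapping tori $\FF_n\rtimes\Z$ of automorphisms of free groups. Their geometry retains part of the dynamics of the automorphism, for instance its degree of polynomial growth \cite{Mac02}; see \cite{Mut} for related results and conjectures. We consider the rigidity problem for the class itself: \emph{is a finitely generated group which is quasi-isometric to some $\FF_n\rtimes\Z$ virtually free-by-cyclic?}

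There are positive answers under additional hypotheses. Kielak and Linton \cite{KL24} proved that a hyperbolic, virtually compact special group is virtually free-by-cyclic exactly when its rational cohomological dimension is at most $2$ and its second $\ell^2$-Betti number vanishes. Fisher \cite{Fis} extended this to finitely generated virtually RFRS (residually finite rationally solvable) groups. In particular, the property is a quasi-isometry invariant among virtually compact special groups; see also Fisher, Linton and S\'anchez-Peralta \cite{FLS}. We prove that the answer is negative in general, and we extend the positive answer from quasi-isometries to coarse embeddings.

\subsection{Gersten's group}

Gersten \cite{Ger94} introduced the group
\[
G=\FF_3\rtimes\Z=\langle a,b,c,t\mid tat^{-1}=a,\ tbt^{-1}=ba,\ tct^{-1}=ca^2\rangle .
\]

\begin{theorem}\label{th:gersten}
Let $p,q$ be coprime integers with $0<q<p<2q$. The group
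\[
\Gamma_{p,q}=\bigl\langle\, G,u,v \bigm| [t,u^{-1}tu]=1,\ \ v^{-1}t^pv=(t\,u^{-1}tu)^q\,\bigr\rangle
\]
is quasi-isometric to $G$ and is not Hopfian. In particular, it is neither residually finite nor virtually free-by-cyclic.
\end{theorem}

The smallest case is $(p,q)=(3,2)$. The theorem is proved in Section~\ref{s:gersten}.

\subsection{Residually finite examples}

A group is \defin{tubular} if it is the fundamental group of a finite connected graph of groups, with at least one edge, whose vertex groups are isomorphic to $\Z^2$ and whose edge groups are isomorphic to $\Z$. Such a group has a finite $2$-dimensional classifying space. The groups $G$ and $\Gamma_{p,q}$ are tubular. Assuming residual finiteness does not restore rigidity.

\begin{theorem}\label{th:rf}
There is a residually finite tubular group which is quasi-isometric to some $\FF_n\rtimes\Z$ and is not virtually free-by-cyclic.
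\end{theorem}

The same construction gives the next statement. It applies for instance to Wise's non-Hopfian group \cite{Wis96}.

\begin{theorem}\label{th:cat0}
Every CAT(0) tubular group embeds in a tubular group which is quasi-isometric to some $\FF_n\rtimes\Z$.
\end{theorem}

Both are proved in Section~\ref{s:rf}. All our examples contain $\Z^2$, so they leave the following case untouched.

\begin{question}
Is a hyperbolic group which is quasi-isometric to some $\FF_n\rtimes\Z$ virtually free-by-cyclic?
\end{question}

\subsection{Coarse embeddings}

Countable groups are equipped with proper left-invariant metrics. A map $f:\Lambda\to\Gamma$ is a \defin{coarse embedding} if, for all sequences $(x_i)$ and $(y_i)$, the distances $d(x_i,y_i)$ are bounded exactly when the distances $d(f(x_i),f(y_i))$ are bounded. Gaboriau and No\^us \cite{GN21} showed that the vanishing of the top-dimensional $\ell^2$-Betti number passes to subgroups. Their observation also applies to coarse embeddings.

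\begin{theorem}\label{th:top}
Let $\Gamma$ have a finite classifying space of dimension $d\geq1$, and assume that $\beta_d^{(2)}(\Gamma)=0$. If a countable group $\Lambda$ coarsely embeds in $\Gamma$, then $\beta_k^{(2)}(\Lambda)=0$ for all $k\geq d$.
\end{theorem}

\begin{corollary}\label{cor:rfrs}
Let $\Lambda$ be a finitely generated, virtually RFRS group of finite virtual cohomological dimension. If $\Lambda$ coarsely embeds in some $\FF_n\rtimes\Z$, then $\Lambda$ is virtually free-by-cyclic.
\end{corollary}

By Theorem~\ref{th:rf}, ``virtually RFRS'' cannot be weakened here to ``residually finite'', even for quasi-isometries. The proofs are in Section~\ref{s:top}.

\subsection{A criterion for quasi-isometry}

Consider a tubular group with a given splitting. Let $A_w$ be the group of a vertex $w$ and put $V_w=A_w\otimes\R$. A \defin{slot} at $w$ is a line in $V_w$ spanned by the image of an incident edge group. Each edge joins two slots, which may coincide. This defines the \defin{slot graph}. A \defin{system of lengths} is a choice of norm on each slot such that the two images of a generator of each edge group have the same length. We write $e_\sigma$ for a chosen unit vector of the slot $\sigma$.

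Let $\Gamma$ and $\Gamma'$ be tubular groups with systems of lengths. A \defin{match} is a linear isomorphism $T:V_w\to V_{w'}$, from a vertex of $\Gamma$ to a vertex of $\Gamma'$, which carries the set of slots at $w$ onto the set of slots at $w'$. Its \defin{stretch} on $\sigma$ is the length of $Te_\sigma$. We say that $\sigma$ and $T\sigma$ are \defin{high} for $T$ if this stretch is maximal among the slots at $w$, and \defin{low} for $T$ if it is minimal. Ties are allowed.

\begin{theorem}\label{th:criterion}
Let $\Gamma$ and $\Gamma'$ be tubular groups with systems of lengths and connected slot graphs. Assume that every slot of $\Gamma$, and every slot of $\Gamma'$, is high for some match and low for some match. Then $\Gamma$ and $\Gamma'$ are quasi-isometric.
\end{theorem}

The method behind this statement is due to Cashen \cite{Cas10}, who gave an algorithm deciding whether two tubular groups are quasi-isometric. He builds the map one plane at a time while keeping the accumulated change of scale bounded, and our pencils below correspond to his P-sets. Related flexible constructions appear in \cite{PW02,BN08}. We give a direct and complete proof of the criterion in Section~\ref{s:criterion}.

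What is new is the choice of the groups. We use convexity to attach planes to a free-by-cyclic group without changing its quasi-isometry type. The added planes then obstruct every virtual free-by-cyclic structure.

\section{Proof of Theorem~\ref{th:criterion} on tubular groups}\label{s:criterion}

\subsection{Trees of lines}

A \defin{tree of lines} consists of disjoint Euclidean lines and of edges of length $1$, each joining points of two different lines, such that collapsing every line to a point gives a tree. It carries the path metric.

Let $S$ be a finite connected graph with at least one edge, loops being allowed. A tree of lines is \defin{modelled on $S$ with constants $\ell,m$} if each line has a type, which is a vertex of $S$, and if for every half-open interval $I$ of length $\ell$ in a line of type $\sigma$:
\begin{enumerate}
\item[(a)] at least $3$ and at most $m$ edges are attached in $I$;
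\item[(b)] for each neighbour $\tau$ of $\sigma$ in $S$, one of these edges leads to a line of type $\tau$.
\end{enumerate}

\begin{lemma}\label{lem:lines}
Let $\cT,\cT'$ be modelled on $S,S'$ with constants $\ell,m$, and let $C\geq1$. Suppose we are given:
\begin{itemize}
\item a set $R$ of pairs of types which projects onto the vertex sets of $S$ and of $S'$;
\item for each pair of lines $(L,L')$ whose pair of types lies in $R$, a linear isomorphism between their direction spaces, of norm in $[1/C,C]$;
\item an affine bijection $f_0:L_0\to L_0'$ from a line of $\cT$ to a line of $\cT'$, whose linear part has norm in $[1/C,C]$.
\end{itemize}
Then $f_0$ extends to a bijection $f$ from the union of the lines of $\cT$ to the union of the lines of $\cT'$ such that:
\begin{enumerate}
\item each line $L\neq L_0$ is mapped affinely, with the prescribed linear part, onto a line $L'$ for which the pair of types lies in $R$;
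\item $f$ and $f^{-1}$ send the two endpoints of any edge to points at distance at most $K$.
\end{enumerate}
The constant $K$ depends only on $\ell,m,C,S,S'$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $\ell,m,C,S,S'$. Root the trees at $L_0$ and $L_0'$. Every other line $L$ has a parent, and a base point $o(L)\in L$ where the edge from its parent is attached. Put
\[
D=C^2\ell,\qquad M=m\lceil C^2\rceil .
\]
For a type $\sigma$ of either tree, let $n_\sigma$ be $M$ times the number of pairs of $R$ in which $\sigma$ occurs. Thus $n_\sigma\geq M$.

\smallskip
\emph{Enlarging a set of children.} Call a \emph{bunch} a non-empty set of children of one line, all attached in a half-open interval of length at most $D$. A bunch has at most $M$ elements. We claim that each bunch $\cA$ is contained in a set of lines $\cA^+$ with the following properties.
\begin{enumerate}
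\item[(i)] For each $\sigma$, exactly $n_\sigma$ members of $\cA^+$ have type $\sigma$.
\item[(ii)] The parent of each member of $\cA^+\setminus\cA$ belongs to $\cA^+$.
\item[(iii)] If $L\in\cA^+$, the children of $L$ which belong to $\cA^+$ are attached at points more than $D$ apart, and at bounded distance from $o(L)$.
\end{enumerate}
Start with $\cA$ and add lines one at a time, each being a child of a line already present. By (b) and the connectedness of the graph of types, we can first add one line of each missing type. At this stage each type occurs at most $M$ times, and each type has a neighbouring type which is present. By (b) we can therefore go on adding lines of any desired type until (i) holds. When we add a child to a line $L$ for the $j$-th time, (b) allows us to choose its attaching point at a distance between $2j(D+\ell)$ and $2j(D+\ell)+\ell$ from $o(L)$. Since $j\leq M|R|$, this gives (iii).

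By (i)--(iii), the base points of the members of $\cA^+$ form a set of bounded diameter.

\smallskip
\emph{Construction of $f$.} We pair lines in rounds, starting from the pair $(L_0,L_0')$. Each round processes the pairs created in the previous one. In both trees we maintain two properties. The set of paired lines is closed under taking parents. Also, if a line is paired but not yet processed, then its paired children are attached at points more than $D$ apart.

To process $(L,L')$, cut $L$ into half-open intervals $I$ of length $C\ell$. Both $I$ and $f(I)$ have length in $[\ell,D]$, so at least three edges are attached in each. At most one of these leads to the parent, and at most one to a child which is already paired. Hence the unpaired children attached in $I$ and in $f(I)$ form bunches $\cA$ and $\cA'$. None of their descendants has been paired.

By (i) there is a bijection $\cA^+\to\cA'^+$ which realizes each pair of types in $R$ exactly $M$ times. Map each member of $\cA^+$ to its partner by the affine map which has the prescribed linear part and preserves base points. Conditions (ii) and (iii) show that our two properties persist. After $k$ rounds all lines of depth at most $k$ are paired, in both trees. We obtain a bijection $f$ satisfying 1.

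\smallskip
\emph{Edges.} Consider an edge from a point $x\in L$ to the base point of a child $L_1$. The line $L_1$ was paired as a member of some $\cA^+$, so $f(o(L_1))$ is the base point of a member of $\cA'^+$. It suffices to show that $f(x)$ is at bounded distance from one of these base points.

If $L_1\in\cA$, then $f(x)$ lies in the interval where $\cA'$ is attached, so it is within $D+1$ of such a base point. Otherwise $L\in\cA^+$, and $f(x)$ is at bounded distance from $f(o(L))$ by (iii). The same argument applies to $f^{-1}$.
\end{proof}

\subsection{Planes and pencils}

Let $\Gamma$ be as in Theorem~\ref{th:criterion}. Its splitting is realized by a finite complex of tori and annuli. The universal cover has a plane for each vertex of the Bass--Serre tree, and this plane is an affine space over the corresponding $V_w$. For each edge of the tree it has a strip. The strip gives an affine bijection between a line in one plane and a line in another. These lines are parallel to slots, and the bijection preserves the lengths of our system. We call two points related by such a bijection \defin{opposite}.

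Fix an auxiliary Euclidean norm on each $V_w$. Let $X$ be the union of the planes. We give $X$ the metric obtained by travelling in planes and jumping between opposite points, each jump having length $1$. The usual \v{S}varc--Milnor argument shows that $X$ is quasi-isometric to $\Gamma$.

Consider the pairs $(P,\sigma)$ formed by a plane and a slot at its vertex. Each strip joins two such pairs. A class of the equivalence relation generated in this way is a \defin{pencil}. A chain of strips without backtracking never returns to its initial plane, so a plane occurs at most once in a pencil. The pencils thus determine subtrees of the Bass--Serre tree which partition its edges. It follows that \emph{the incidence graph of planes and pencils is a tree}.

Let $\Pi$ be a pencil. Replace each $(P,\sigma)\in\Pi$ by the quotient line $P/\sigma$, to which we give the type $\sigma$, and replace each strip of $\Pi$ by an edge. This produces a tree of lines $\cT_\Pi$. For each end of an edge of the slot graph at $\sigma$, the corresponding edges are attached periodically along $P/\sigma$, with finite multiplicities. Hence $\cT_\Pi$ is modelled on the slot graph, with constants independent of $\Pi$.

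For each slot $\sigma$ at $w$, fix a linear form $\rho_\sigma$ on $V_w$ with $\rho_\sigma(e_\sigma)=1$. A \defin{height} on $\Pi$ is a function $h$ on the union of its planes with two properties. It is affine on each $(P,\sigma)\in\Pi$, with linear part $\pm\rho_\sigma$. It also takes equal values at points which are opposite across a strip of $\Pi$. Since strips preserve lengths and $\Pi$ is a tree, any choice on one plane extends to a height.

A point of a plane of $\Pi$ is determined by its height and its projection to $\cT_\Pi$, and paths in $\cT_\Pi$ lift at constant height. So there is a constant $C_0$, independent of $\Pi$, such that
\begin{equation}\label{eq:dist}
d_X(x,y)\leq C_0\bigl(d_{\cT_\Pi}(\bar x,\bar y)+|h(x)-h(y)|\bigr)
\end{equation}
for all points $x,y$ in planes of $\Pi$. Here $\bar x,\bar y$ denote their projections. We use the same notation, with primes, for $\Gamma'$.

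\subsection{Construction of the quasi-isometry}

Fix a finite family of matches which satisfies the hypothesis of Theorem~\ref{th:criterion}. Choose $\kappa\geq1$ such that the ratio of any two stretches of one member of the family is at most $\kappa$.

Call an affine map from a plane of $X$ to a plane of $X'$ \defin{admissible} if its linear part is a scalar multiple of a member of the family and all its stretches lie in $[1/\kappa,\kappa]$. The linear parts of admissible maps form a compact set of isomorphisms. All constants below depend only on this set and on the two spaces.

\smallskip
\emph{Extension along one pencil.} Let $F:P\to P'$ be admissible. Let $\sigma$ be a slot of $P$, with image $\sigma'$ and stretch $\lambda\in[1/\kappa,\kappa]$. Let $\Pi$ and $\Pi'$ be the pencils of $(P,\sigma)$ and $(P',\sigma')$. Choose heights $h,h'$ on them. After changing the sign of $h'$ if necessary, the function
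\[
g=h'\circ F-\lambda h
\]
is constant along the lines of $P$ parallel to $\sigma$.

If $\lambda\leq1$, let $R$ be the set of pairs $(\tau,T\tau)$ where $T$ is in our family and $\tau$ is low for $T$. If $\lambda>1$, use high slots instead. By hypothesis $R$ projects onto both sets of slots. For each pair in $R$ choose one such $T$, and rescale it so that its stretch on $\tau$ equals $\lambda$. Its stretches then lie in
\[
[\lambda,\kappa\lambda]\quad\text{if }\lambda\leq1,
\qquad\qquad
[\lambda/\kappa,\lambda]\quad\text{if }\lambda>1.
\]
In both cases they lie in $[1/\kappa,\kappa]$.

Let $(Q,\tau)\in\Pi$ and $(Q',\tau')\in\Pi'$, with $(\tau,\tau')\in R$. For a map $Q\to Q'$ we prescribe the linear part $\pm T$, where $T$ is the rescaled match. The sign is chosen so that the pull-back of $h'$ and the function $\lambda h$ have the same derivative along $\tau$. This induces a linear part for a map $Q/\tau\to Q'/\tau'$, whose norm is bounded above and below.

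Apply Lemma~\ref{lem:lines} to these data, with $f_0:P/\sigma\to P'/\sigma'$ induced by $F$. We obtain a map $f$, and in particular a bijection $Q\mapsto Q'$ between the planes of the two pencils. On each $Q\neq P$, let $F$ be an affine map onto $Q'$ which has the prescribed linear part and induces $f$. It is admissible, and it is unique up to translation along $\tau'$.

The function $g=h'\circ F-\lambda h$ now descends to each line $Q/\tau$, and a translation along $\tau'$ adds a constant to it there. Choose these translations successively, moving away from $P$, so that $g$ has the same value at the two endpoints of every edge of $\cT_\Pi$. The slopes of $g$ on the lines are bounded. Thus $g$ defines a function on $\cT_\Pi$ with a uniform Lipschitz constant $C_1$.

Let $x,y$ be opposite across a strip of $\Pi$. Both $h$ and $g$ agree at $x$ and $y$, so $h'(F(x))=h'(F(y))$. By Lemma~\ref{lem:lines} and \eqref{eq:dist},
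\begin{equation}\label{eq:forward}
d_{X'}(F(x),F(y))\leq C_0K.
\end{equation}
Conversely, let $F(x),F(y)$ be opposite across a strip of $\Pi'$. Then $d_{\cT_\Pi}(\bar x,\bar y)\leq K$, and $\lambda|h(x)-h(y)|=|g(x)-g(y)|\leq C_1K$. Hence
\begin{equation}\label{eq:backward}
d_X(x,y)\leq C_0(K+\kappa C_1K).
\end{equation}

\smallskip
\emph{Induction.} Start with an admissible map between two planes, obtained by rescaling any member of the family. Root the two incidence trees at these planes. An admissible map $P\to P'$ gives a bijection between the pencils through $P$ and those through $P'$. Extend it along each of these pencils which has not yet been treated, and repeat with the new planes.

Since the incidence graphs are trees, every plane of $X$ and every plane of $X'$ is reached exactly once. We obtain a bijection $F:X\to X'$ which is admissible, hence uniformly bi-Lipschitz, on each plane. Every strip belongs to a pencil, so \eqref{eq:forward} and \eqref{eq:backward} control all jumps. Thus $F$ and $F^{-1}$ are Lipschitz, and Theorem~\ref{th:criterion} is proved. \qed

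\section{Proof of Theorem~\ref{th:gersten} on Gersten's group}\label{s:gersten}

\emph{The splittings.} The relations of $G$ can be rewritten as
\begin{equation}\label{eq:G}
[a,t]=1,\qquad b^{-1}tb=at,\qquad c^{-1}tc=a^2t.
\end{equation}
So $G$ is tubular, with one vertex group $A=\langle a,t\rangle$. Its three slots are spanned by
\[
\alpha_1=t,\qquad \alpha_2=a^2t,\qquad \alpha_3=(at)^2 .
\]
In additive notation $\alpha_3=\alpha_1+\alpha_2$. Give these vectors the lengths $1,1,2$. Then $t$, $at$ and $a^2t$ have length $1$, so this is a system of lengths.

Put $y=u^{-1}tu$. The additional relations of $\Gamma=\Gamma_{p,q}$ are
\begin{equation}\label{eq:Gamma}
[t,y]=1,\qquad u^{-1}tu=y,\qquad v^{-1}t^pv=(ty)^q .
\end{equation}
Thus $\Gamma$ is tubular. It has a second vertex group $B=\langle t,y\rangle$, which is amalgamated with $A$ along $\langle t\rangle$ and carries two loops. There is no new slot at $A$. The slots at $B$ are spanned by
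\[
\gamma_1=t,\qquad\gamma_2=y,\qquad\gamma_3=ty,
\]
and $\gamma_3=\gamma_1+\gamma_2$. Give them the lengths $1,1,s$, where $s=p/q\in(1,2)$. Both $t^p$ and $(ty)^q$ have length $p$, so we have a system of lengths on $\Gamma$. The slot graphs of $G$ and $\Gamma$ are connected.

\smallskip
\emph{The matches.} The identity of $A\otimes\R$ is a match from $\Gamma$ to $G$ with all stretches equal to $1$. Every slot at $A$, in either group, is both high and low for it.

The triples $(\gamma_1,\gamma_2,-\gamma_3)$ and $(\alpha_1,\alpha_2,-\alpha_3)$ both have sum zero. So for each permutation $\pi$ of $\{1,2,3\}$ there is a match sending $\gamma_i$ to $\pm\alpha_{\pi(i)}$. We use three of them:
\[
\begin{array}{c|ccc|c|c}
\pi & \multicolumn{3}{c|}{\text{stretches on }\gamma_1,\gamma_2,\gamma_3} & \text{high} & \text{low}\\ \hline
\mathrm{id} & \quad1\quad & \quad1\quad & 2/s & \gamma_3 & \gamma_1,\ \gamma_2\\
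(1\,3) & 2 & 1 & 1/s & \gamma_1 & \gamma_3\\
(2\,3) & 1 & 2 & 1/s & \gamma_2 & \gamma_3
\end{array}
\]
Each slot at $B$ occurs in both of the last two columns. By Theorem~\ref{th:criterion}, the groups $\Gamma$ and $G$ are quasi-isometric.

\smallskip
\emph{A non-injective epimorphism.} We argue as Wise does in \cite{Wis96}. Let $\theta$ fix $b,c,u,v$ and send $a,t,y$ to their $q$-th powers. It preserves the relations \eqref{eq:G} and \eqref{eq:Gamma}, so it defines an endomorphism of $\Gamma$.

The image of $\theta$ contains $t^q$ and $v(ty)^qv^{-1}=t^p$. Since $p$ and $q$ are coprime, it contains $t$. It then contains $y=u^{-1}tu$ and $a=b^{-1}tbt^{-1}$, so $\theta$ is onto.

Put $z=ty$ and consider the commutator
\[
k=vzv^{-1}\,t\,vz^{-1}v^{-1}\,t^{-1}.
\]
Our hypotheses force $p,q\geq2$, so $z\notin\langle z^q\rangle$ and $t\notin\langle t^p\rangle$. Britton's lemma, applied to the stable letter $v$, gives $k\neq1$. On the other hand, $\theta(k)$ is the commutator of $vz^qv^{-1}=t^p$ and $t^q$, which is trivial. Thus $\Gamma$ is not Hopfian.

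Finitely generated residually finite groups are Hopfian, by Mal'cev's theorem, so $\Gamma$ is not residually finite. Finitely generated free-by-cyclic groups are residually finite, whatever the rank of the free kernel \cite{Bau71}. Since residual finiteness passes to finite index overgroups, $\Gamma$ is not virtually free-by-cyclic. \qed

\section{Proof of Theorems~\ref{th:rf} and~\ref{th:cat0}}\label{s:rf}

A system of lengths is \defin{rational} if each unit vector has a non-zero integer multiple in its vertex group. It is \defin{convex} if, for each slot $\sigma$ at each vertex $w$, some linear form $\varphi$ on $V_w$ satisfies $\varphi(e_\sigma)=1$ and $|\varphi(e_\tau)|<1$ for all other slots $\tau$ at $w$.

\begin{proposition}\label{prop:embed}
Let $H$ be a tubular group with a rational convex system of lengths. Then $H$ embeds in a tubular group $\Gamma$ which is quasi-isometric to some $\FF_n\rtimes\Z$. If the unit vectors of $H$ are primitive elements of the vertex groups and generate the images of the edge groups, then $\Gamma$ can be chosen residually finite.
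\end{proposition}

\begin{proof}
For each slot $\sigma$ of $H$, at a vertex $w$, choose rational linear forms $\varphi_\sigma^-$ and $\varphi_\sigma^+$ on $V_w$ such that
\begin{equation}\label{eq:forms}
\varphi_\sigma^\pm(e_\sigma)=1,\qquad
0<|\varphi_\sigma^-(e_\tau)|\leq1\leq|\varphi_\sigma^+(e_\tau)|
\quad\text{for all slots $\tau$ at $w$.}
\end{equation}
The form $\varphi_\sigma^-$ is a small perturbation of the one given by convexity. To obtain $\varphi_\sigma^+$, add to it a large multiple of a non-zero rational form which vanishes on $e_\sigma$.

\smallskip
\emph{The free-by-cyclic group.} For each $\sigma$ and each sign, write $\varphi=\varphi_\sigma^\pm$ and create a new vertex. Its plane is a copy of $V_w$, in which we mark the vectors $e_\tau/\varphi(e_\tau)$, one for each slot $\tau$ at $w$. Its group $A_\varphi\cong\Z^2$ is generated by the marked vectors and a non-zero rational vector of $\ker\varphi$. The form $\varphi$ is integral on $A_\varphi$ and equals $1$ on the marked vectors. In particular these vectors are primitive.

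Join any two distinct marked vectors, at the same vertex or not, by an edge which identifies them. Let $G_0$ be the resulting tubular group. Its slot graph is connected, and we give the marked vectors length $1$.

The forms $\varphi$ agree on the edge groups, so they extend to a homomorphism $G_0\to\Z$ which maps every edge group isomorphically onto $\Z$. Its kernel acts on the Bass--Serre tree with finitely many orbits of edges, trivial edge stabilizers and infinite cyclic vertex stabilizers. The kernel is therefore free of finite rank, and $G_0\cong\FF_n\rtimes\Z$. This step is standard; compare \cite{But17}.

\smallskip
\emph{The group $\Gamma$.} Take the disjoint union of the graphs of groups of $H$ and $G_0$, and fix a marked vector $e$. For each slot $\sigma$ of $H$, let $N_\sigma$ be the least positive integer such that $N_\sigma e_\sigma$ lies in the vertex group. Add an edge identifying $N_\sigma e_\sigma$ with $N_\sigma e$. This defines a tubular group $\Gamma$ containing $H$. No slot has been added, the lengths still form a system, and the slot graph is connected.

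We check the hypothesis of Theorem~\ref{th:criterion} for $\Gamma$ and $G_0$. The slots at the new vertices, in either group, are high and low for identity matches. Let $\sigma$ be a slot of $H$ at $w$, and let $\varphi=\varphi_\sigma^\pm$. The identification of $V_w$ with $A_\varphi\otimes\R$ is a match whose stretch on $\tau$ is $|\varphi(e_\tau)|$. By \eqref{eq:forms}, $\sigma$ is high for this match when $\varphi=\varphi_\sigma^-$, and low when $\varphi=\varphi_\sigma^+$. Hence $\Gamma$ is quasi-isometric to $G_0$.

\smallskip
\emph{Residual finiteness.} Under the last hypothesis all the $N_\sigma$ equal $1$, and every edge group of $\Gamma$ is a direct summand of the adjacent vertex groups. Such tubular groups are residually finite \cite{HWW20}. We recall the reason. Reducing all vertex and edge groups modulo $N$ gives a finite graph of finite groups. Its fundamental group is a virtually free, hence residually finite, quotient of $\Gamma$. An element of $\Z^2$ lying outside a given direct summand remains outside it modulo all large $N$. So a non-trivial reduced word remains non-trivial and reduced modulo all large $N$.
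\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rf}]
Consider the primitive vectors
\[
e_1=(2,1),\qquad e_2=(1,2),\qquad e_3=(-1,2),\qquad e_4=(-3,1)
\]
and the tubular group
\[
H=\langle\, \Z^2,s_1,s_2,s_3\mid s_i^{-1}e_is_i=e_{i+1}\ \ (i=1,2,3)\,\rangle .
\]
Give each $e_i$ length $1$. This system is convex, since in row $i$ of the following table the entry in column $i$ is strictly the largest in absolute value:
\[
\begin{array}{c|rrrr}
 & e_1&e_2&e_3&e_4\\ \hline
3x+2y & 8&7&1&-7\\
x+2y & 4&5&3&-1\\
-x+3y & 1&5&7&6\\
-x & -2&-1&1&3
\end{array}
\]
By Proposition~\ref{prop:embed}, $H$ embeds in a residually finite tubular group $\Gamma$ quasi-isometric to some $\FF_n\rtimes\Z$.

Suppose that $\Gamma$ is virtually free-by-cyclic. Then $H$ has a finite index normal subgroup $H_0$ with a homomorphism $\chi:H_0\to\Z$ whose kernel is free. In particular $\chi$ is non-zero on the rank two group $H_0\cap\Z^2$. The function
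\[
Q(k)=\sum_{gH_0\in H/H_0}\chi(gkg^{-1})^2\qquad(k\in H_0)
\]
is well defined and invariant under conjugation by $H$. On $H_0\cap\Z^2$ it is the restriction of a non-zero quadratic form $c_1x^2+c_2xy+c_3y^2$.

For a suitable $N\geq1$, the four vectors $Ne_i$ lie in $H_0$. They are conjugate in $H$, so
\[
4c_1+2c_2+c_3\;=\;c_1+2c_2+4c_3\;=\;c_1-2c_2+4c_3\;=\;9c_1-3c_2+c_3 .
\]
The first two equalities give $c_1=c_3$ and $c_2=0$. The last one then reads $5c_1=10c_1$. So the form is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cat0}]
Let the tubular group $H$ act properly and cocompactly by isometries on a CAT(0) space. By the flat torus theorem \cite[Theorem II.7.1]{BH99}, translation length is given on each vertex group by a Euclidean norm. It is invariant under conjugation, so it defines a system of lengths. This system is convex, as one sees by taking the scalar product with $e_\sigma$.

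Within a component of the slot graph, the lengths of all non-zero lattice vectors in the slots are rational multiples of one another. Multiplying the lengths in each component by a factor close to $1$ therefore makes the system rational. Convexity is an open condition, so it is preserved. Now apply Proposition~\ref{prop:embed}.
\end{proof}

\section{Proof of Theorem~\ref{th:top} and Corollary~\ref{cor:rfrs}}\label{s:top}

We use the observation of \cite{GN21} that in the top dimension $\ell^2$-homology is a space of cycles. If its von Neumann dimension is zero, there is no non-zero square-summable cycle at all. We combine this with the usual comparison of Rips complexes, as in proofs that the vanishing of $\ell^2$-Betti numbers is invariant under coarse equivalence (see \cite{SS18}).

\begin{proof}[Proof of Theorem~\ref{th:top}]
Let $C_k(\Lambda)=\Z[\Lambda^{k+1}]$ be the standard resolution. Let $C_*^r(\Lambda)$ be the subcomplex spanned by the tuples of diameter at most $r$. In each degree it is a finitely generated free $\Z\Lambda$-module. By \cite{CG86},
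\[
\beta_k^{(2)}(\Lambda)=\sup_r\ \inf_{r'\geq r}\ \dim_\Lambda\overline{\mathrm{im}}\Bigl(\bar H_k^{(2)}\bigl(C_*^r(\Lambda)\bigr)\to\bar H_k^{(2)}\bigl(C_*^{r'}(\Lambda)\bigr)\Bigr).
\]
Fix $k\geq d$ and $r$. It is enough to find $r'$ such that every square-summable $k$-cycle $z$ of $C_*^r(\Lambda)$ bounds a square-summable chain of $C_*^{r'}(\Lambda)$.

Let $Y$ be the universal cover of a finite $d$-dimensional classifying space for $\Gamma$. Choose $\Z\Gamma$-chain maps $\Phi:C_*(\Gamma)\to C_*(Y)$ and $\Psi:C_*(Y)\to C_*(\Gamma)$, and an equivariant homotopy $\eta$, with
\[
\mathrm{id}-\Psi\Phi=\partial\eta+\eta\partial .
\]
On each $C_j^{r_1}(\Gamma)$ and each $C_j(Y)$ these maps are given by finite matrices over $\Z\Gamma$. So they extend to square-summable chains and move supports by a bounded amount.

Let $f:\Lambda\to\Gamma$ be a coarse embedding. Its fibres have bounded size, so $f_*z$ is a square-summable cycle of $C_*^{r_1}(\Gamma)$, where $r_1$ depends only on $r$. The square-summable cycle $\Phi f_*z$ of $Y$ is zero. For $k>d$ there are no $k$-cells, and for $k=d$ this follows from $\beta_d^{(2)}(\Gamma)=0$. Hence
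\[
f_*z=\partial c,\qquad\text{where } c=\eta f_*z .
\]
For some $r_2$ independent of $z$, the chain $c$ is supported on tuples of diameter at most $r_2$ which lie in the $r_2$-neighbourhood $U$ of $f(\Lambda)$.

Choose $\pi:U\to\Lambda$ such that $d(f(\pi(g)),g)\leq r_2$ for all $g\in U$. The fibres of $\pi$ have bounded size. Since $f$ is a coarse embedding, $\pi$ sends tuples of bounded diameter to tuples of bounded diameter, and $\pi\circ f$ is at bounded distance from the identity. So for some $r'$ independent of $z$, the chain $\pi_*c$ is a square-summable chain of $C_*^{r'}(\Lambda)$, with boundary $\pi_*f_*z$. After increasing $r'$, the prism homotopy between $\pi\circ f$ and the identity shows that $z-\pi_*f_*z$ also bounds such a chain. Hence $z$ does.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rfrs}]
After passing to a finite index subgroup, we may assume that $\Lambda$ is RFRS and has finite cohomological dimension. The group $\FF_n\rtimes\Z$ has a finite classifying space of dimension at most $2$, and all its $\ell^2$-Betti numbers vanish \cite[Theorem 1.39]{Luc02}. Theorem~\ref{th:top} gives $\beta_2^{(2)}(\Lambda)=0$. We conclude with two known results.
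\begin{enumerate}
\item \emph{If $\Lambda$ coarsely embeds in $\Gamma$ and $\mathrm{cd}(\Lambda)<\infty$, then $\mathrm{cd}(\Lambda)\leq\mathrm{cd}(\Gamma)$} \cite[Theorem 1.2]{Sau06}. Thus $\mathrm{cd}(\Lambda)\leq2$.
\item \emph{A finitely generated RFRS group of cohomological dimension at most $2$ whose second $\ell^2$-Betti number vanishes is virtually free-by-cyclic} \cite{Fis}; see also \cite{FLS}.\qedhere
\end{enumerate}
\end{proof}

\end{document}
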